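\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[A converse theorem for quasimodular forms]{A converse theorem of Ruzsa type for quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A quasimodular form with integer coefficients is congruent, modulo every large prime $p$, to a modular form of weight $O(p)$. We prove that these congruences characterize quasimodular forms among all integer power series of polynomial growth. If poles are allowed, the conclusion extends to series of small exponential growth. This is a counterpart on modular curves of Ruzsa's conjecture on congruence preserving sequences.
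\end{abstract}

\maketitle

\section{Introduction}
Let $\N_0$ be the set of non-negative integers. For $f=\sum a_nq^n\in\Z[[q]]$, put
$$\rho(f)=\limsup_{n\to\infty}\frac{\log\max(1,|a_n|)}{n},$$
so that $\rho(f)=0$ exactly when $f$ converges in the open unit disc. We say that $f$ has \emph{polynomial growth} if $a_n=O(n^A)$ for some $A$. Ruzsa's conjecture predicts that $a_n$ is a polynomial in $n$ as soon as:
\begin{itemize}
\item[(P1)] $a_{n+p}\equiv a_n \bmod p$ for all primes $p$ and all $n\in\N_0$;
\item[(P2)] $\rho(f)<1$.
\end{itemize}
Hall \cite{Hal71} and Ruzsa \cite{Ruz71} proved this for $\rho(f)<\log(e-1)$. Building on work with Perelli \cite{PZ84}, Zannier \cite{Zan96} reached $\rho(f)<0.75$; see \cite{Del25} for a more recent partial result. Over a finite field $\F_r$ one has the following theorem \cite{BN21}.

\begin{theorem}[Bell--Nguyen, 2021]
If a map $\varphi:\F_r[t]\to\F_r[t]$ preserves congruences modulo every irreducible polynomial, and $\deg\varphi(A)<r^{\deg A}/(27r\deg A)$ whenever $\deg A$ is large, then $\varphi$ is given by a polynomial over $\F_r(t)$.
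\end{theorem}

Property (P1) makes $f\bmod p$ a rational function of degree at most $p$ on the projective line. This paper does not treat Ruzsa's conjecture itself. We replace the line by a modular curve, where congruences of this size have transcendental solutions, and we determine the solutions.

Fix a level $N\geq1$. All modular forms below are of integral weight on $\Gamma_1(N)$, have rational Fourier coefficients, and are identified with their expansions in $q=e^{2\pi i\tau}$. They are holomorphic, also at the cusps, unless we say otherwise. We write $E_k$ for the Eisenstein series of level one with constant term $1$, and $\Delta$ and $j$ have their usual meanings. A \emph{meromorphic quasimodular form} of weight $k$ is a sum
\begin{equation}\label{eq:qm}
G_0+G_1E_2+\cdots+G_rE_2^r,
\end{equation}
where $G_i$ is a meromorphic modular form of weight $k-2i$. It is \emph{weakly holomorphic} if the $G_i$ have poles only at the cusps. If they have no poles, it is a \emph{quasimodular form} in the sense of Kaneko and Zagier \cite{KZ95}.

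We say that $f$ is \emph{modular of weight $w$ modulo $p$} if $f\equiv F\bmod p$ for a modular form $F\in\Z_{(p)}[[q]]$ of weight $w$. The theory of Serre and Swinnerton-Dyer \cite{Ser73,SD73} starts from the congruences
$$E_{p-1}\equiv1,\qquad E_{p+1}\equiv E_2 \pmod p\qquad(p\geq5).$$
They show that a quasimodular form \eqref{eq:qm} is modular of weight $k+r(p-1)$ modulo every large $p$. Ruzsa's conjecture suggests asking for a converse.

\begin{question}\label{q:1}
Suppose that $f\in\Z[[q]]$ has these two properties:
\begin{itemize}
\item[(P3)] $f$ is modular of some weight $w_p=O(p)$ modulo every large prime $p$;
\item[(P4)] $\rho(f)=0$.
\end{itemize}
Must $f$ be a weakly holomorphic quasimodular form?
\end{question}

Poles at the cusps have to be allowed. Indeed $(E_2E_4-E_6)/\Delta\in\Z[[q]]$ is congruent modulo $p\geq7$ to the holomorphic form $(E_{p+1}E_4-E_{p-1}E_6)/\Delta$.

Neither hypothesis can be relaxed on its own, as one sees by adapting the Hall--Woodall construction for Ruzsa's problem (see \cite{Hal71,BN21}). Take $N=1$ and any weights $w_p=12d_p\to\infty$. The forms of weight $12d$ in $\Z[[q]]$ have a basis $q^i+O(q^{d+1})$, $0\leq i\leq d$. Hence modularity of weight $w_p$ modulo $p$ puts no condition on $a_n$ for $n\leq d_p$, and it prescribes $a_n\bmod p$ in terms of earlier coefficients for $n>d_p$. By the Chinese Remainder Theorem, at each step there are two admissible values of $a_n$ in $[0,2\prod_{d_p<n}p)$. We obtain uncountably many series, and only countably many of them can have the form \eqref{eq:qm}. If $w_p/p\to\infty$, however slowly, they all have $\rho(f)=0$. If $d_p=\lfloor Cp/12\rfloor$, they all satisfy
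\begin{equation}\label{eq:12/C}
w_p\leq Cp\quad\text{and}\quad\rho(f)\leq 12/C.
\end{equation}

The answer to Question~\ref{q:1} is yes. Moreover, a positive proportion of the primes is enough, and some exponential growth is permitted. We say that a set $\cP$ of primes has \emph{positive density} if
$$\delta(\cP):=\liminf_{x\to\infty}\frac1x\sum_{p\in\cP,\ p\leq x}\log p>0.$$

\begin{theorem}\label{thm:main}
Let $\cP$ have positive density. There is $\kappa>0$, depending only on $N$ and $\cP$, with the following property. Let $f\in\Z[[q]]$ be modular of weight $w_p$ modulo $p$ for every $p\in\cP$.
\begin{itemize}
\item[(a)] If $w_p\leq Cp$ for an integer $C\geq3$, and
\begin{equation}\label{eq:growth}
\rho(f)<\frac{\kappa}{C\log C},
\end{equation}
then $f$ is a meromorphic quasimodular form. It is weakly holomorphic if $\rho(f)=0$.
\item[(b)] If $f$ has polynomial growth and $w_p=O(p^{2-\epsilon})$ for some $\epsilon>0$, then $f$ is a quasimodular form.
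\end{itemize}
\end{theorem}

\begin{corollary}
A series in $\Z[[q]]$ is a quasimodular form if and only if it has polynomial growth and satisfies \textup{(P3)}.
\end{corollary}

The theorem assumes no transformation law, differential equation or Hecke relation for $f$, and no relation between the weights $w_p$. We know of no earlier converse of this kind. By \eqref{eq:12/C}, the bound \eqref{eq:growth} is of the right order up to the factor $\log C$, which we have not been able to remove (see Section~\ref{sec:questions}).

We deduce Theorem~\ref{thm:main} from a statement in weight zero. Let $\cF\subset\Q((q))$ be the function field of $X=X_1(N)$, and put
$$z=E_2E_4/E_6,\qquad \cK=\cF(z),\qquad \mu=[\cF:\Q(j)].$$
For $p\nmid6N$, let $X_p$ be the reduction of $X$ and let $\cF_p\subset\F_p((q))$ be its function field. A bar denotes reduction modulo $p$. Points of $X_p$ are geometric points, and the degree of an element of $\cF_p$ is its number of poles, counted with multiplicity.

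\begin{theorem}\label{thm:functions}
Let $\cP$ have positive density. There is $\kappa_0>0$, depending only on $N$ and $\cP$, with the following property. Let $h=f_1/f_0$ with $f_0,f_1\in\Z[[q]]$ and $f_0\neq0$. Suppose that $\bar h\in\cF_p$ for all large $p\in\cP$, and that for these $p$ one of the following holds:
\begin{itemize}
\item[(a)] $\deg\bar h\leq Bp$ for an integer $B\geq3$, and $\rho(f_0),\rho(f_1)<\kappa_0/(B\log B)$;
\item[(b)] $\deg\bar h=O(p^{2-\epsilon})$ for some $\epsilon>0$, and $f_0,f_1$ have polynomial growth.
\end{itemize}
Then $h\in\cK$.
\end{theorem}

As in \cite{BN21}, we first find an algebraic relation and then show that it has degree one. The relation comes from an auxiliary polynomial whose first nonzero coefficient would be divisible by too many primes, a device used in \cite{PZ84} and \cite{BN21}. Auxiliary functions built from modular forms on the unit disc are familiar from \cite{BDGP96,Nes96,CDT25}. A polynomial in $j$ and $h$ alone cannot succeed here, because $h=z$ satisfies the hypotheses. We therefore use $z$ as a third variable, which gives many more unknowns at little cost modulo $p$. The second step, in Section~\ref{sec:algebraic}, is geometric: it plays the supersingular points against the differential equation of $z$. In Section~\ref{sec:weight} we show that the $w_p$ come from a single weight and prove Theorem~\ref{thm:main}.

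\section{An algebraic relation with $j$ and $z$}\label{sec:relation}
We use the following standard facts, for $p\nmid6N$.
\begin{itemize}
\item[(F1)] The curve $X$ has a smooth proper model over $\Z[1/N]$ with geometrically connected fibres, on which the cusp $\infty$ is a section with formal parameter $q$. The map $j$ on $X_p$ is separable of degree $\mu$. It is unramified outside $0,1728,\infty$, and has ramification indices at most $3$ above $0$ and $1728$. See \cite{KM85}.
\item[(F2)] Each $\phi\in\cF^*$ lies in $\Z[1/n]((q))$ for some $n$. For large $p$ we have $\bar\phi\in\cF_p^*$, and $\deg\bar\phi$ is bounded independently of $p$.
\item[(F3)] Modulo $p$, the form $E_{p-1}$ is the Hasse invariant. It has simple zeros, these are the supersingular points, and $E_{p+1}$ vanishes at none of them. See \cite{Ser73,SD73}.
\end{itemize}
Let $S_p$ be the set of supersingular points of $X_p$; it has at least $(p-1)/12$ elements. By (F3), the function $\bar z=\bar E_{p+1}\bar E_4/(\bar E_{p-1}\bar E_6)$ lies in $\F_p(j)$ and has degree at most $\mu p$ on $X_p$. Away from $j=0,1728$, its poles are simple and are exactly the points of $S_p$. Any other poles have bounded order.

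Put $\theta=q\,d/dq$ and $\partial=d/dj=(\theta j)^{-1}\theta$. Since $\theta j=-E_4^2E_6/\Delta$ is a unit of $\Z((q))$, the derivation $\partial$ commutes with reduction. It preserves $\cF$ and $\cF_p$. The next lemma is classical; compare \cite{Nes96}.

\begin{lemma}\label{lem:riccati}
The series $z$ is transcendental over $\cF$, the ring $\cF[z]$ is stable under $\partial$, and no irreducible $P\in\cF[z]$ divides $\partial P$.
\end{lemma}
\begin{proof}
Ramanujan's identities
$$12\,\theta E_2=E_2^2-E_4,\qquad 3\,\theta E_4=E_2E_4-E_6,\qquad 2\,\theta E_6=E_2E_6-E_4^2$$
give a Riccati equation $\partial z=z^2/(12j)+b_1z+b_0$ with $b_0,b_1\in\Q(j)$. They also show that this equation is satisfied by
$$z_t=\frac{E_4}{E_6}\left(E_2+\frac{6}{\pi i(\tau-t)}\right),\qquad t\in\mathbb P^1(\mathbb C).$$
These are all the local solutions, since they take every initial value at a general point. For $\gamma\in\SL_2(\Z)$ we have $z_t(\gamma\tau)=z_{\gamma^{-1}t}(\tau)$. As $\SL_2(\Z)$ has no finite orbit on $\mathbb P^1(\mathbb C)$, no solution is an algebraic function of $j$. In particular $z=z_\infty$ is transcendental over $\cF$. If $P\mid\partial P$, then $\partial$ descends to $\cF[z]/(P)$, and the class of $z$ is an algebraic solution, which is impossible.
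\end{proof}

\begin{proposition}\label{prop:relation}
For a suitable $\kappa_0$, every $h$ as in Theorem~\ref{thm:functions} is algebraic over $\cK$.
\end{proposition}
\begin{proof}
Let $D,K_1,K_2$ be positive integers with $D$ even, and put $U=DK_1K_2$. Consider polynomials $Q$ over $\Z$ in three variables, of partial degrees less than $D$, $K_1$ and $K_2$, and set
$$G=\Delta^DE_6^{K_1}f_0^{K_2}\,Q(j,z,h).$$
Then $G$ is an integer combination of the $U$ series
\begin{equation}\label{eq:monomials}
E_4^{3a}\Delta^{D-a}\,(E_2E_4)^bE_6^{K_1-b}\,f_1^cf_0^{K_2-c}\in\Z[[q]].
\end{equation}
Let $H\geq1$ bound the first $U/2$ coefficients of all these series. By Siegel's lemma \cite[Lemma~2.9.1]{BG06}, there is $Q\neq0$ with coefficients at most $UH$ in absolute value such that $G=O(q^{U/2})$. By Lemma~\ref{lem:riccati}, it suffices to choose the parameters so that $G=0$.

Suppose that $G=g_nq^n+\cdots$ with $g_n\neq0$, so that $n\geq U/2$. Let $\nu$ be the order of $f_0$ at $q=0$. Discard finitely many primes from $\cP$, independently of the parameters, so that the hypotheses on $\bar h$ hold, $p\nmid6N$, and $\bar f_0$ has order $\nu$, for all $p\in\cP$. If $p\in\cP$ does not divide $g_n$, then $\bar Q(j,\bar z,\bar h)$ is a nonzero element of $\cF_p$ of order $n-D-\nu K_2$ at the cusp $\infty$. This order is at most the degree. Hence
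\begin{equation}\label{eq:key}
p\in\cP,\ p\nmid g_n\quad\Longrightarrow\quad n\leq(\mu+1)D+\nu K_2+\mu K_1p+K_2\deg\bar h.
\end{equation}

\emph{Case \textup{(a)}.} Let $c_0\geq1$ be a large constant, to be chosen in terms of $\mu$ and $\delta=\delta(\cP)$. Put
$$K=\lceil c_0\log B\rceil,\quad K_1=BK,\quad K_2=K,\quad R=BK^2,\quad y=\frac{\log R}{R},\quad\kappa_0=\frac1{4c_0^2}.$$
Then $U=RD$ and $y\geq\kappa_0/(B\log B)$, so $f_0$ and $f_1$ are holomorphic on $|q|\leq e^{-y}$. We take $D$ large in terms of all the other data.

On $|q|=e^{-y}$, both $E_4^3$ and $\Delta$ are $O(y^{-12})=O(R^{12})$, with an absolute constant. The product of the other factors in \eqref{eq:monomials} is bounded independently of $D$. By Cauchy's inequality, the $m$-th coefficient of each series \eqref{eq:monomials} is at most $R^{c_1D+m/R}$, with $c_1$ absolute. So we may take $H=R^{(c_1+1)D}$. Since $D\leq2n/R$, we get
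$$\log|g_n|\leq c_2\,\frac{n\log R}{BK^2},$$
with $c_2$ absolute.

If $c_0$ is large then $R\geq8(\mu+1)$, so $(\mu+1)D+\nu K\leq n/2$. By \eqref{eq:key}, every $p\in\cP$ with $p<n/(4\mu BK)$ divides $g_n$. Since $n\geq RD/2$ is large, this gives
$$\log|g_n|\geq\frac{\delta n}{8\mu BK}.$$
Thus $(\log R)/K\geq\delta/(8\mu c_2)$. But $(\log R)/K\leq1/c_0+2(\log K)/K$ and $K\geq c_0$. This is a contradiction for large $c_0$, uniformly in $B$.

\emph{Case \textup{(b)}.} We may assume $\epsilon\leq1$. Take $K_1=K_2=D$, so that $n\geq D^3/2$. Each series \eqref{eq:monomials} is a product of $3D$ series from a fixed finite list, all of polynomial growth. Cauchy's inequality on $|q|=e^{-1/(m+1)}$ bounds its $m$-th coefficient by $(m+2)^{O(D)}$. Therefore
$$\log|g_n|=O(D\log n)=O(n^{1/3}\log n).$$
The right-hand side of the inequality in \eqref{eq:key} is $O(n^{1/3}p^{2-\epsilon})$. Hence $g_n$ is divisible by all $p\in\cP$ up to a constant multiple of $n^{2/(6-3\epsilon)}$, and $\log|g_n|\gg n^{2/(6-3\epsilon)}$. The exponent exceeds $1/3$, so this is impossible for large $D$.
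\end{proof}

\section{A result for algebraic series}\label{sec:algebraic}
The theorem of this section needs no growth condition, no bound on degrees, and only infinitely many primes. With Proposition~\ref{prop:relation}, it proves Theorem~\ref{thm:functions}.

Fix an infinite set $\cP$ of primes. Let $\cL$ be the set of $h\in\bigcup_n\Z[1/n]((q))$ such that $\bar h\in\cF_p$ for all large $p\in\cP$. This is a field, it contains $\cK$, and it is stable under $\partial$.

\begin{theorem}\label{thm:closed}
Every element of $\cL$ that is algebraic over $\cK$ belongs to $\cK$.
\end{theorem}

From now on, $p$ is a large prime in $\cP$, and implied constants are independent of $p$. A statement holds at \emph{almost all} points of a subset of $X_p$ if the number of exceptions is $O(1)$. By (F1), $j-j(s)$ is a local parameter at almost all points $s$, and at every point
\begin{equation}\label{eq:ord}
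\ord_s(\partial\phi)\geq\ord_s(\phi)-3\qquad(\phi\in\cF_p).
\end{equation}

Consider the places of $\cK=\cF(z)$ that are trivial on $\cF$. They are the infinite place $v_\infty=-\deg_z$ and the finite places $v_P$, for $P\in\cF[z]$ monic and irreducible. Each of them is visible at many points of $X_p$.

\begin{lemma}\label{lem:places}
Let $S_{P,p}\subset X_p$ be the set of zeros of $\bar P$, and let $b\in\cK^*$.
\begin{itemize}
\item[(a)] We have $\ord_s(\bar b)=O(1)$ uniformly for $s\in X_p$.
\item[(b)] We have $\ord_s(\bar b)=v_\infty(b)$ at almost all $s\in S_p$.
\item[(c)] We have $|S_{P,p}|\gg p$ and $|S_{P,p}\cap S_p|=O(1)$. Moreover $\ord_s(\bar b)=v_P(b)$ at almost all $s\in S_{P,p}$.
\end{itemize}
\end{lemma}
\begin{proof}
First let $b\in\cF[z]$. By (F2) and the description of $\bar z$, the poles of $\bar b$ have bounded order, only $O(1)$ of them lie outside $S_p$, and $\ord_s(\bar b)=-\deg_z b$ at almost all $s\in S_p$. This gives (b), and also $|S_{P,p}\cap S_p|=O(1)$.

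By Lemma~\ref{lem:riccati}, there are $A_1,A_2\in\cF[z]$ with $A_1P+A_2\,\partial P=1$. In view of \eqref{eq:ord}, the zeros of $\bar P$ therefore have bounded order. Factoring $b$, we obtain (a). Since $\bar P$ has $\gg p$ poles, we also get $|S_{P,p}|\gg p$.

Each element of $\cF[z]$ has reduction regular at almost all $s\in S_{P,p}$. If $b\in\cF[z]$ is prime to $P$, a B\'ezout identity then shows that $\bar b$ is a unit at almost all these points. Taking $b=\partial P$, we see that almost all zeros of $\bar P$ are simple. Part (c) follows.
\end{proof}

Let $\cR$ be the set of $h\in\cL$ such that all poles of $\bar h$ have order $O(1)$ and only $O(1)$ of them lie outside $S_p$. It is a ring containing $\cF[z]$, and it is stable under $\partial$ by (F1) and \eqref{eq:ord}.

\begin{lemma}\label{lem:R}
Let $L\subset\cL$ be a finite extension of $\cK$, and let $\cO$ be the integral closure of $\cF[z]$ in $L$. Then $\cR\cap L=\cO$.
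\end{lemma}
\begin{proof}
Suppose that $h^d+b_1h^{d-1}+\cdots+b_d=0$ with $b_i\in\cF[z]$. At a pole of $\bar h$, some $\bar b_i$ has a pole of at least the same order. Hence $\cO\subset\cR\cap L$.

Suppose that the inclusion is strict. A ring between a Dedekind domain and its fraction field is the intersection of the localizations at primes that contain it. So there is a finite place $v_0$ of $L$ such that $\cR\cap L$ contains every element of $L$ that is integral at all other finite places. By the Riemann--Roch theorem for the function field $L/\cF$, there is $h\in L^*$ that has no pole except at $v_0$ and vanishes at every place above $v_\infty$. Then $h\in\cR$.

The non-leading coefficients of the minimal polynomial of $h$ over $\cK$ vanish at $v_\infty$. By Lemma~\ref{lem:places}(b), their reductions vanish at almost all points of $S_p$, and so does $\bar h$. As $h\in\cR$, it follows that $\bar h$ has $O(1)$ poles in total, each of order $O(1)$. But $\bar h\neq0$ has at least $|S_p|-O(1)$ zeros. This is impossible for large $p$.
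\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $L$ and $\cO$ be as in Lemma~\ref{lem:R}; we must show that $L=\cK$. Being algebraic over $\cK$, the field $L$ is stable under $\partial$. Hence so are $\cO=\cR\cap L$ and its localizations.

Let $v$ be a place of $L$ above $v_P$, with ramification index $e$. Write $P=\xi t^e$, with $t$ a uniformizer and $\xi$ a unit at $v$. Since $\partial t$ and $\partial\xi$ are integral at $v$, we have $v(\partial P)\geq e-1$. By Lemma~\ref{lem:riccati}, this forces $e=1$. So $L/\cF(z)$ is unramified at all finite places. In characteristic zero, the Riemann--Hurwitz formula now gives $L=\cF'(z)$, where $\cF'$ is the algebraic closure of $\cF$ in $L$.

Write $\cF'=\Q(j,h)$, and let $\Phi\in\Z[J,Y]$ be irreducible with $\Phi(j,h)=0$. Since $\cF'\subset\Q((q))$, the field $\Q$ is algebraically closed in $\cF'$, so $\Phi$ is absolutely irreducible. By the Bertini--Noether theorem, it stays irreducible modulo every large $p$. Its root $\bar h$ lies in $\cF_p$, whence
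$$[\cF':\Q(j)]=\deg_Y\Phi\leq[\cF_p:\F_p(j)]=\mu.$$
Thus $\cF'=\cF$ and $L=\cK$.
\end{proof}

\section{A common weight}\label{sec:weight}
It suffices to prove Theorem~\ref{thm:main} for $N\geq5$. Indeed, for $N\leq4$ we can apply it at levels $5N$ and $7N$. The weight and the coefficients $G_i$ of a nonzero sum \eqref{eq:qm} are uniquely determined, and $\Gamma_1(5N)$ and $\Gamma_1(7N)$ generate $\Gamma_1(N)$.

So let $N\geq5$. Modular forms of weight $w$ are then sections of $\omega^w$, for a line bundle $\omega$ of some degree $\lambda\geq1$ on $X$. A form with $p$-integral expansion reduces to a section of $\omega^w$ on $X_p$; see \cite{Kat73,Gro90}. In particular $|S_p|=(p-1)\lambda$. Fix a nonzero meromorphic form $\Omega$ of weight one, a quotient of two modular forms in $\Z[[q]]$. Its reduction has $O(1)$ zeros and poles, counted with multiplicity.

We choose $\kappa$ so that $\kappa/(C\log C)\leq\kappa_0/(B\log B)$ for all $C\geq3$, where $B=(C+2)\lambda$. Let $f\neq0$ satisfy the hypotheses of either part of Theorem~\ref{thm:main}. In both cases $w_p=O(p^{2-\epsilon})$ for some $0<\epsilon\leq1$.

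\begin{proposition}\label{prop:weight}
There is an integer $k$ such that $w_p\equiv k\bmod(p-1)$ for all large $p\in\cP$.
\end{proposition}
\begin{proof}
Let $F_p$ be the section of $\omega^{w_p}$ on $X_p$ with expansion $\bar f$, and let $m_s\geq0$ be its order at $s$. Then $\sum_sm_s=\lambda w_p=O(p^{2-\epsilon})$. So in any set of $\gg p$ points, at least half have $m_s=O(p^{1-\epsilon})$. By the pigeonhole principle:
\begin{itemize}
\item[$(*)$] in any set of $\gg p$ points of $X_p$, there are $\gg p^\epsilon$ points at which $m_s$ has one and the same value, and this value is $O(p^{1-\epsilon})$.
\end{itemize}

Define $\phi_p=F_p/\bar\Omega^{w_p}$ and $\eta_p=\bar E_{p-1}/\bar\Omega^{p-1}$ in $\cF_p$. As $q$-series,
\begin{equation}\label{eq:phi eta}
\bar f=\phi_p\bar\Omega^{w_p},\qquad \bar\Omega^{p-1}=\eta_p^{-1}.
\end{equation}
We have $\ord_s\phi_p=m_s$ at almost all $s\in X_p$, and $\ord_s\eta_p=1$ at almost all $s\in S_p$. Put $\zeta=\partial\Omega/\Omega$ and $u=\partial f/f$. Since $\Omega^{12}/\Delta\in\cF$ and $\theta\Delta=E_2\Delta$, we have $\zeta\in-z/(12j)+\cF$. In particular $\cF[\zeta]=\cF[z]$. From \eqref{eq:phi eta},
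\begin{equation}\label{eq:u}
\bar\zeta=\frac{\partial\eta_p}{\eta_p},\qquad\bar u=\frac{\partial\phi_p}{\phi_p}+w_p\bar\zeta.
\end{equation}
Logarithmic differentials have simple poles, so $\deg\bar u\leq\lambda w_p+\lambda p+O(1)$. In case (a) this is at most $Bp$. Also $u=-\Delta\,\theta f/(E_4^2E_6f)$. Theorem~\ref{thm:functions} therefore gives $u\in\cK$. We now examine the poles of $u$.

\emph{Step 1: the finite poles.} Let $v_P$ be a finite pole of $u$, and put $r=uP/\partial P$. By \eqref{eq:u} and Lemma~\ref{lem:places}(c), at almost all $s\in S_{P,p}$ the function $\bar r$ is regular with value $m_s\bmod p$. In particular $v_P(r)\geq0$. Let $\Phi\in\cF[Y]$ be the minimal polynomial over $\cF$ of the residue class of $r$. Then $v_P(\Phi(r))>0$. Hence, for almost all $s\in S_{P,p}$, the function $\bar\Phi(m_s)\in\cF_p$ vanishes at $s$.

The degree of $\bar\Phi(m)$ is bounded independently of $p$ and of $m\in\Z$. So by $(*)$ there is an integer $0\leq m(p)\ll p^{1-\epsilon}$ with $\bar\Phi(m(p))=0$. Write $\Phi=\sum_i\Phi_ie_i$, where $\Phi_i\in\Z[Y]$ and the $e_i\in\cF$ are linearly independent over $\Q$. The $\bar e_i$ are linearly independent over $\F_p$ for large $p$, so $p$ divides every $\Phi_i(m(p))$. If $\Phi$ had no root in $\N_0$, we would get
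$$\sum_{p\in\cP,\ p\leq x}\log p\leq O(1)+\sum_{0\leq m\ll x^{1-\epsilon}}\log\gcd_i\Phi_i(m)=O(x^{1-\epsilon}\log x),$$
contrary to $\delta(\cP)>0$. Thus $\Phi=Y-m_P$ for some $m_P\in\N_0$, and $u-m_P\,\partial P/P$ is integral at $v_P$.

Let $V=\prod P^{m_P}$, the product being over the finite poles of $u$. Put $d=\deg_zV$ and $g=f/V$. We have shown that $\partial g/g\in\cF[\zeta]$.

\emph{Step 2: the infinite place.} We have $\bar g=\psi_p\bar\Omega^{w_p}$ with $\psi_p=\phi_p/\bar V$. At almost all $s\in S_p$, the order of $\psi_p$ is $m_s+d$, so $\psi_p\eta_p^{-m_s-d}$ is a unit and
$$\partial\bar g/\bar g-(w_p+m_s+d)\bar\zeta\quad\text{is regular at $s$.}$$
By Lemma~\ref{lem:places}(b), it follows that $\partial g/g=\alpha\zeta+\beta$ with $\alpha,\beta\in\cF$, and that $\bar\alpha(s)=w_p+m_s+d \bmod p$ at almost all $s\in S_p$. By $(*)$, the function $\bar\alpha$ takes one value at $\gg p^\epsilon$ points. Its degree is bounded, so it is constant. This holds for infinitely many $p$, and therefore $\alpha\in\Q$. Write $\alpha=a/b$ with integers $a$ and $b\geq1$.

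\emph{Step 3: divided derivatives.} For a large $p\in\cP$, the series
$$W=(g^b\Omega^{-a})^{p-1}$$
is a unit of $\Z_{(p)}((q))$, and $\partial W/W=(p-1)b\beta\in\cF$. Let $T\subset X$ consist of the poles of $\beta$ and the points above $j=0,1728,\infty$. This finite set does not depend on $p$. Put $\partial_m=\partial^m/m!$ and $W_m=\partial_m(W)/W$. By induction on $m$, each $W_m$ lies in $\cF$ and is regular outside $T$.

The operators $\partial_m$ preserve $\Z_{(p)}((q))=\Z_{(p)}((1/j))$, because $\partial_m(j^e)=\binom em j^{e-m}$. Hence $W_m$ has a $p$-integral expansion, and so it has no pole along the irreducible fibre $X_p$ of the smooth model. Its polar divisor over $\Z_{(p)}$ is thus supported on the closure of $T$. Consequently every $\bar W_m$ is regular outside the reduction $\bar T$ of $T$.

By \eqref{eq:phi eta}, we have $\bar W=\psi_p^{b(p-1)}\eta_p^{a-bw_p}\in\cF_p$. So we can choose $s\in S_p\setminus\bar T$ at which $\bar W$ has order
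$$e=b(p-1)(m_s+d)+a-bw_p.$$
The reductions of the $\partial_m$ are the Hasse derivatives with respect to $j$. These extend uniquely from $\F_p(j)$ to its separable extension $\cF_p$, so they can also be computed from expansions in the local parameter $j-j(s)$. Suppose that $e\neq0$, and let $m$ be the largest power of $p$ dividing $e$. Then $\binom em\not\equiv0\bmod p$, so $\bar W_m$ has a pole of order $m$ at $s$. This is a contradiction.

Therefore $e=0$, that is, $w_p=\alpha+(p-1)(m_s+d)$. Hence $k=\alpha$ is an integer with the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be as in Proposition~\ref{prop:weight}, and write $w_p=k+(p-1)e_p$. For large $p$ we have $e_p\geq0$. The series $h=f/\Omega^k$ satisfies
$$\bar h=F_p/(\bar E_{p-1}^{\,e_p}\bar\Omega^k)\in\cF_p,\qquad\deg\bar h\leq\lambda w_p+O(1).$$
So $h\in\cK$ by Theorem~\ref{thm:functions}. Only $O(1)$ poles of $\bar h$ lie outside $S_p$, so $h$ has no finite pole by Lemma~\ref{lem:places}(c). Thus $h\in\cF[z]$, which says that $f$ is a meromorphic quasimodular form \eqref{eq:qm} of weight $k$.

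It remains to locate the poles of the $G_i$. Suppose that $\rho(f)=0$, so that $f$ is holomorphic on the upper half-plane. Fix $\sigma\in\SL_2(\Z)$. For $\gamma\in\Gamma_1(N)\sigma$ with lower row $(c,d)$, the transformation law of $E_2$ gives
$$f|_k\gamma=\sum_{\ell=0}^r(G_\ell|_{k-2\ell}\,\sigma)\left(E_2+\frac{6c}{\pi i(c\tau+d)}\right)^\ell.$$
Choose $r+1$ such $\gamma$ with $c\neq0$ and distinct ratios $d/c$. We get a linear system for the $G_\ell|\sigma$. Its Vandermonde determinant is a rational function of $\tau$ with no zero or pole in the upper half-plane. So the $G_\ell$ are holomorphic there, which completes part (a).

If $f$ has polynomial growth, then $|f(\tau)|\ll1+(\operatorname{Im}\tau)^{-A}$ for some $A$. The same system then shows that each $G_\ell|\sigma$ grows at most polynomially as $\tau\to i\infty$ in a vertical strip. Hence the $G_\ell$ have no pole at any cusp, and part (b) follows.
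\end{proof}

\section{Two further questions}\label{sec:questions}
The first question is whether the construction behind \eqref{eq:12/C} gives the exact threshold, as Ruzsa's conjecture predicts on the line. Poles in the upper half-plane do occur below this threshold. The series $E_2/E_4$ is congruent to $E_{p+1}/E_4$ if $p\equiv1\bmod6$, and to $E_{p+1}E_{p-1}/E_4$ if $p\equiv5\bmod6$. Both are holomorphic forms, since a form of level one whose weight is prime to $3$ is divisible by $E_4$. Here $w_p\leq2p$, while $\rho(E_2/E_4)=\pi\sqrt3<6$.

\begin{question}
Let $N=1$. Suppose that $f\in\Z[[q]]$ is modular of weight at most $Cp$ modulo every large prime $p$, and that $\rho(f)<12/C$. Must $f$ be a meromorphic quasimodular form?
\end{question}

For series of polynomial growth, the exponent $2$ in Theorem~\ref{thm:main}(b) is the limit of our auxiliary polynomial in three variables. We know of no example suggesting that it is the true limit.

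\begin{question}
Does Theorem~\ref{thm:main}\textup{(b)} hold whenever $w_p$ is bounded by a fixed power of $p$?
\end{question}

\end{document}
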